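# Laguerre collocation for equations with infinite delay: spectral exactness, a counterexample, and periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarabel and Vermiglio proved that collocation at Laguerre zeros or extrema approximates each characteristic root, in a half-plane, of a delay differential or renewal equation with infinite delay. We prove a global version, in which no spurious eigenvalues occur, and we compute the leading term of the error. For renewal equations discretized at the extrema, the global version needs a condition on the kernel at the origin. Without it, an exponentially stable equation can have an unstable discretization for every large dimension. We also prove convergence of nonlinear solution operators, periodic orbits and Floquet multipliers.

## 1. Introduction

Building on [2], Scarabel and Vermiglio [1] replace a delay differential equation (DDE) or renewal equation (RE) with infinite delay by an ODE, using collocation at $N$ scaled Laguerre zeros or extrema. We choose the unit of time so that their scaling parameter is $\rho_1=1/2$, and put
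$$z=z(\lambda)=\frac{\lambda}{\lambda+1},\qquad\text{so that}\quad |z|<1\iff\operatorname{Re}\lambda>-\tfrac12 .$$

**Best known result** [1, §4.1]. *If $\lambda_*$ is a characteristic root of multiplicity $m$ with $\operatorname{Re}\lambda_*>-1/2$, then $m$ eigenvalues of the linearized ODE converge to it, with error $O(\theta^{N/m})$ for every $\theta>|z(\lambda_*)|$.*

To my knowledge this is the strongest convergence theorem available for the scheme. It does not control eigenvalues that move to infinity with $N$. It therefore does not imply the conclusion, drawn in the abstract of [1], that the ODE reproduces the stability of the equation for large $N$. Convergence of solution operators and of periodic solutions is left open in [1, §6].

Related results concern other schemes or finite delay. For Erlang approximations of DDEs with bounded continuous kernels, Ritschel [3] proves convergence of trajectories and of individual roots, and a stability statement for equilibria. For finite delay, [4] treats Hopf bifurcation in the collocation ODE, while [5] and [6] discretize the periodic boundary value problem and the linear evolution operators directly.

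**What is new.**

1. There are no spurious eigenvalues in any half-plane $\operatorname{Re}\lambda\ge-\eta$ with $\eta<1/2$. For the zeros this holds for every equation in [1]. For the extrema it holds for every DDE, and for REs whose kernel is Hölder continuous or of bounded variation near $0$ (Theorem 1(a)).
2. The loss in $\theta$ is removed, the multiplicity is replaced by the order of the pole, and the leading error term is computed for simple roots (Theorem 1(b), (c)).
3. The stability conclusion of [1] is false in the generality stated there (Theorem 2).
4. Nonlinear solution operators, nondegenerate periodic orbits and their Floquet multipliers converge (Theorems 3 and 4).

The proofs show that the ODE is an exact quotient of a delay equation that is $C^1$-close to the original one. Several ideas come from elsewhere. The closed triangular ODE for the Laguerre coefficients of a history is the classical Laguerre filter; see also [8]. Sampling at roots of unity in the variable $z$ is as in Weeks' method [9]. The sampling inequality in Lemma 7 follows Gallagher's argument [10]. For the link between collocation and orthogonal expansions with finite delay, see [7].

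## 2. Setting and results

Functions are $\mathbb R^d$-valued, and are complexified for spectral questions. Let $H_\gamma=L^2((0,\infty),e^{-2\gamma s}ds)$, with norm $\|\cdot\|_\gamma$, where $\gamma\in(0,1/2)$ is arbitrary. Let $H=L^2((0,\infty),e^{-s}ds)$, with norm $\|\cdot\|$.

Let $E$ be the space of continuous $v$ on $[0,\infty)$ with $v(0)=0$ and $e^{-s/2}v(s)\to0$ at infinity, normed by $\sup e^{-s/2}|v|$. The operator $V\phi(s)=\int_0^s\phi$ is bounded from $H$ to $E$.

### The equation and the scheme

We consider
$$\dot x(t)=Jg(t),\qquad g(t)=F(x(t),g_t),\qquad g_t(s)=g(t-s),\tag{1}$$
where $x\in\mathbb R^p$, $J$ is a constant matrix and $F\in C^1(\mathbb R^p\times H,\mathbb R^d)$. The state is $(x(t),g_t)\in X_\gamma=\mathbb R^p\times H_\gamma$, and $g$ is continuous for $t\ge0$. This covers both classes in [1], where the weight is $e^{-\rho s}$ with $\rho>1/2$.

- For an RE, take $p=0$ and $g=y$. The space $H$ embeds in $L^1(e^{-\rho s}ds)$.
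- For a DDE, take $J=I$, $x=y$ and $g=\dot y$. Discrete delays are allowed. Since $y(t-s)=x(t)-Vg_t(s)$, we have
$$F(x,\phi)=G(x,V\phi)\quad\text{with }G\in C^1(\mathbb R^p\times E,\mathbb R^d).\tag{E}$$

Put $M=N+1$. The nodes $s_1,\dots,s_N$ are the zeros of the Laguerre polynomial $L_N$ ("zeros") or those of $L_M'$ ("extrema"). Let $\Pi_N$ be the polynomials of degree at most $N$, and $\Pi_N^0$ those vanishing at $0$. The scheme approximates $Vg_t$ by $v(t)\in\Pi_N^0$:
$$\dot x=Jg,\qquad \dot v(s_j)=-v'(s_j)+g\quad(1\le j\le N),\qquad g=F(x,v').\tag{2}$$
Up to a linear change of coordinates, this is the ODE of [1]. For DDEs the collocation polynomial is $x-v$, and the value $x$ is stored once, as in [1, §5]. As in the main theorem of [1], $F$ is evaluated exactly. Quadrature is discussed in §9.

Write the middle equation of (2) as $\dot v=A_Nv+b_Ng$. The spectrum of $A_N$ lies in $\operatorname{Re}\lambda\le-1/2$ (see [1] or §3). For $\phi\in H_\gamma$ we can therefore define
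$$V_N\phi=\int_0^\infty e^{tA_N}b_N\,\phi(t)\,dt,\qquad Q_N\phi=(V_N\phi)',$$
$$R_N(x,\phi)=(x,V_N\phi),\qquad F_N(x,\phi)=F(x,Q_N\phi).$$
Let $(1_N)$ be equation (1) with $F_N$ in place of $F$. Let $\Phi^t$ and $\Phi_N^t$ be the solution operators of (1) and $(1_N)$ on $X_\gamma$.

### Linear equations

Let $F(x,\phi)=Bx+\kappa(\phi)$, where $\kappa(\phi)=\int_0^\infty k\phi\,ds$ and $\int_0^\infty|k|^2e^s\,ds<\infty$. Put
$$e_\lambda(s)=e^{-\lambda s},\quad K(\lambda)=\kappa(e_\lambda),\quad k_n=\kappa(L_n),\quad c_n=\sum_{j<n}k_j,\quad 
\Delta(\lambda)=\begin{pmatrix}\lambda I&-J\\-B&I-K(\lambda)\end{pmatrix}.$$
Then $(k_n)\in\ell^2$. The characteristic roots are the zeros of $\det\Delta$. Let $\mathcal M_N$ be the matrix of (2).

Call $k$ *regular* if there is a matrix $c_\infty$ such that
$$\frac1M\sum_{n\le N}|c_n-c_\infty|^2\to0 .$$
By Lemma 8, every DDE has a regular kernel, and in fact $c_n\to c_\infty$. A kernel that is Hölder continuous or of bounded variation on some interval $(0,\epsilon)$ is also regular.

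**Theorem 1.**

**(a)** *Use the zeros, or use the extrema and assume that $k$ is regular. Let $\eta<1/2$, and suppose no root lies on $\operatorname{Re}\lambda=-\eta$. For large $N$, the number of eigenvalues of $\mathcal M_N$ in $\operatorname{Re}\lambda\ge-\eta$ equals the number of roots there, counted with multiplicity. These eigenvalues converge to the roots. In particular, a hyperbolic equilibrium keeps its unstable dimension.*

**(b)** *Let $k$ be arbitrary. Let $\lambda_*$ be a root of multiplicity $m$ with $\operatorname{Re}\lambda_*>-1/2$, let $z_*=z(\lambda_*)$, and let $q\le m$ be the order of the pole of $\Delta^{-1}$ at $\lambda_*$. The $m$ eigenvalues $\lambda^{(N)}$ tending to $\lambda_*$ satisfy, for large $N$,*
$$|\lambda^{(N)}-\lambda_*|^q\le C\alpha_N|z_*|^N,\qquad
\alpha_N=\begin{cases}\sup_{n\ge N}|k_n|=o(1)&\text{(zeros)},\\ 1+|c_N|&\text{(extrema)}.\end{cases}$$

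**(c)** *Suppose also that $\lambda_*$ is simple and nonzero. Let $\Xi$ be the lower right $d\times d$ block of the residue of $\Delta^{-1}$ at $\lambda_*$. For the zeros,*
$$\lambda^{(N)}-\lambda_*=-(1-z_*)\sum_{n\ge N}\operatorname{tr}(\Xi k_n)z_*^n+O(N\alpha_N^2|z_*|^{2N}).$$
*For the extrema, if $c_n\to c_\infty$,*
$$\lambda^{(N)}-\lambda_*=z_*^{N+1}\Big(\operatorname{tr}\big[\Xi\,(K(\lambda_*)-c_\infty/\lambda_*)\big]+o(1)\Big).$$

For example, take a scalar DDE $\dot y=ay(t)+(\text{delayed terms})$ with characteristic function $\chi=\det\Delta$. The last trace equals $(\lambda_*-a)/\chi'(\lambda_*)$. Unless $\lambda_*=a$, the error for the extrema is thus exactly of order $|z_*|^N$, however smooth the kernel is. For the zeros it is always $o(|z_*|^N)$, and the geometric rate improves whenever $k_n$ decays geometrically. This agrees with the advantage of the zeros observed numerically in [1].

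**Theorem 2.** *There is an absolute constant $\delta>0$ with the following property. For every $A>0$, the scalar RE*
$$y(t)=\int_0^\infty Ae^{-(4A+1)s}(1+\cos\log s)\,y(t-s)\,ds$$
*has no characteristic root with $\operatorname{Re}\lambda\ge-1$, but its discretization at the extrema satisfies*
$$\liminf_{N\to\infty}\ \max\{\operatorname{Re}\lambda:\lambda\in\sigma(\mathcal M_N)\}\ge\delta A-\tfrac12 .$$

This kernel is nonnegative and bounded, and it satisfies the assumptions of [1] with $\rho=1$.

### Nonlinear equations

In the next two theorems we **use the zeros, or use the extrema and assume (E)**. Condition (E) holds for all DDEs. It also holds for REs $y(t)=f(\int k\,y_t)$ with $f\in C^1$ and $k$ as in Lemma 8(i), such as the blowflies equation in [1].

**Theorem 3.** *Let $\xi_N\to\xi$ in $X_\gamma$, and suppose the solution $(x,g)$ of (1) starting at $\xi$ exists on $[0,t_1]$. For large $N$, the solution of (2) starting at $R_N\xi_N$ exists on $[0,t_1]$. Uniformly on this interval,*
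$$(x_N(t),g_N(t),v_N(t))\to(x(t),g(t),Vg_t)\quad\text{in }\mathbb R^p\times\mathbb R^d\times E,$$
*and $D\Phi_N^t(\xi_N)\to D\Phi^t(\xi)$ in operator norm.*

For a $T_*$-periodic solution, the spectrum of the monodromy operator $U=D\Phi^{T_*}$ in $|\mu|>e^{-\gamma T_*}$ consists of isolated eigenvalues of finite multiplicity (§7). These are the Floquet multipliers.

**Theorem 4.** *Let $(x_*,g_*)$ be a nonconstant $T_*$-periodic solution of (1) for which the multiplier $1$ is algebraically simple. Let $\hat g_j$ be the Fourier coefficients of $g_*$, and put $u_*(\tau)=(x_*,g_*)(T_*\tau)$.*

**(a)** *For large $N$, (2) has a $T_N$-periodic solution whose profile $u_N(\tau)=(x_N,g_N)(T_N\tau)$ satisfies*
$$|T_N-T_*|+\|u_N-u_*\|_\infty\le C\sum_{j\ne0}|\hat g_j|\Big(1+\frac{T_*^2}{4\pi^2j^2}\Big)^{-N/2}\to0 .$$
*The bound is $O(N^{-l})$ for every $l$ if $g_*$ is smooth, and $O(e^{-cN^{1/3}})$ for some $c>0$ if $g_*$ is analytic.*

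**(b)** *Up to time shifts, this is the only periodic solution whose profile and period lie in a certain neighbourhood of $(u_*,T_*)$, independent of $N$.*

**(c)** *Let $\varrho>e^{-\gamma T_*}$, and suppose no multiplier has modulus $\varrho$. For large $N$, the two orbits have the same number of multipliers in $|\mu|\ge\varrho$, counted with multiplicity, and those of the ODE converge to those of (1).*

In particular, a hyperbolic periodic orbit keeps its unstable dimension.

## 3. Structure of the scheme

We use the following standard facts [11]. The $L_n$ form an orthonormal basis of scalar $H$, and we write $\phi_n$ for the coefficients of $\phi$. We have $L_n(0)=1$ and
$$L_n'=-\sum_{j<n}L_j,\qquad VL_n=L_n-L_{n+1},\qquad e_\lambda=(1-z)\sum_{n\ge0}z^nL_n\quad(|z|<1),$$
$$sL_n=-(n+1)L_{n+1}+(2n+1)L_n-nL_{n-1},\qquad sL_n'=n(L_n-L_{n-1}).$$
The functions $(s/n)^{1/2}L_n'$, $n\ge1$, are orthonormal in $H$. Also $|L_n(s)|\le e^{s/2}$, and $L_n(s)\to0$ for each $s>0$. Note that $c_n=-\kappa(L_n')$.

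Let $\pi_N$ be the node polynomial with $\pi_N(0)=1$. Then
$$A_Nv=-v'+v'(0)\pi_N,\qquad b_N=1-\pi_N .$$

**Zeros.** Here $\pi_N=L_N$, so $b_N=\sum_{j<N}VL_j$ and $A_NVL_n=-\sum_{j=n}^{N-1}VL_j$. The only eigenvalue of $A_N$ is $-1$. Since $(e^{-t}L_j)'=-\sum_{n\le j}e^{-t}L_n$, we get $e^{tA_N}b_N=\sum_{j<N}e^{-t}L_j(t)\,VL_j$. Hence
$$Q_N\phi=\sum_{n<N}\phi_nL_n.\tag{3}$$

**Extrema.** Put $D_z=\sum_{n\le N}z^nL_n$, so that $\pi_N=D_1/M$. Summing geometric series gives, for $\lambda=z/(1-z)$,
$$D_z'+\lambda D_z=\frac{z^M}{1-z}D_1.\tag{4}$$
Let $\omega_m=e^{2\pi im/M}$ for $1\le m\le N$. The polynomials $D_{\omega_m}$ vanish at $0$, are orthogonal in $H$, and have squared norm $M$. By (4), and because $D_1+\sum_mD_{\omega_m}=M$,
$$A_ND_{\omega_m}=\lambda_mD_{\omega_m},\qquad \lambda_m=-\frac12+\frac i2\cot\frac{\pi m}M,\qquad b_N=\frac1M\sum_{m=1}^ND_{\omega_m}.\tag{5}$$

**Lemma 5.** *For both families, $V_N\phi=V\phi$ when $\phi\in\Pi_{N-1}$. In particular, $R_N$ maps onto $\mathbb R^p\times\Pi_N^0$.*

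*Proof.* The function $v(t)=V(\phi(\cdot-t))$ takes values in $\Pi_N^0$ and satisfies $\dot v=-v'+\phi(-t)$. Hence $\dot v=A_Nv+b_N\phi(-t)$. It grows polynomially, so variation of constants from $t=-\infty$ gives $v(0)=V_N\phi$. ∎

Let $S^t(x,\phi)=(0,\phi(\cdot-t)1_{(t,\infty)})$. Its norm on $X_\gamma$ is $e^{-\gamma t}$.

**Lemma 6.** *The solution of $(1_N)$ starting at $\xi$ and the solution of (2) starting at $R_N\xi$ have the same $x$ and $g$ for $t\ge0$, and $v(t)=V_Ng_t$. Periodic solutions of the two equations correspond bijectively. Along a $T$-periodic solution, their monodromy operators have the same spectrum in $|\mu|>e^{-\gamma T}$, with the same algebraic multiplicities.*

*Proof.* For any $g$, the function $V_Ng_t=\int_{-\infty}^te^{(t-t')A_N}b_Ng(t')\,dt'$ is the solution of $\dot v=A_Nv+b_Ng$ with initial value $V_Ng_0$. If $g$ is periodic, it is the only periodic solution. This proves the first two claims.

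If $R_N\zeta=0$, the solutions starting at $\xi$ and $\xi+\zeta$ have the same $x$, $g$ and $v$ for $t\ge0$. So
$$\Phi_N^T(\xi+\zeta)-\Phi_N^T(\xi)=S^T\zeta\in\ker R_N .$$
The monodromy operator of $(1_N)$ therefore preserves $\ker R_N$ and has norm at most $e^{-\gamma T}$ there. On the quotient it induces the monodromy matrix of (2). ∎

## 4. The key estimate

For the extrema, $Q_N$ is not an orthogonal projection. We compare it with the Fejér mean $\sigma_N\phi=\sum_{n<N}(1-n/N)\phi_nL_n$.

**Lemma 7.** *For the extrema, the polynomial $r=V_N\phi-V\sigma_N\phi\in\Pi_N^0$ satisfies*
$$\|r\|\le C_\gamma N^{-1/2}\|\phi\|_\gamma .$$

*Proof.* Put $\psi=\phi-\sigma_N\phi$, so that $r=V_N\psi$ by Lemma 5. Define
$$f(\nu)=\int_0^\infty e^{i\nu t-t/2}\psi(t)\,dt,\qquad h(\vartheta)=\big|f\big(\tfrac12\cot\tfrac\vartheta2\big)\big|^2\quad(0<\vartheta<2\pi).$$
By (5) and orthogonality, $\|r\|^2=\frac1M\sum_{m=1}^Nh(2\pi m/M)$.

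Each sample is at most the mean of $h$ over the interval of length $2\pi/M$ centred at the sample point, plus the variation of $h$ on that interval. Sum over $m$ and substitute $\nu=\frac12\cot\frac\vartheta2$. The substitution leaves the total variation unchanged, so
$$\|r\|^2\le\frac1{2\pi}\int_{\mathbb R}\frac{|f|^2}{\nu^2+1/4}\,d\nu+\frac2M\int_{\mathbb R}|f||f'|\,d\nu
\le\|V\psi\|^2+\frac{4\pi}M\|\psi\|\,\|s\psi\|.\tag{6}$$
The last step uses Plancherel's theorem and the fact that $e^{-t/2}V\psi$ has Fourier transform $f(\nu)/(\frac12-i\nu)$.

We have $\psi_n=\chi_n\phi_n$ with $\chi_n=\min(1,n/N)$, so $\|\psi\|\le\|\phi\|$. The three-term recurrence gives
$$(s\psi)_n-\chi_n(s\phi)_n=-(n+1)(\chi_{n+1}-\chi_n)\phi_{n+1}+n(\chi_n-\chi_{n-1})\phi_{n-1}.$$
Since $0\le n(\chi_n-\chi_{n-1})\le1$, it follows that $\|s\psi\|\le\|s\phi\|+2\|\phi\|$.

Next, $(V\psi)_0=0$, and for $n\ge1$
$$(V\psi)_n=\chi_n(\phi_n-\phi_{n-1})+(\chi_n-\chi_{n-1})\phi_{n-1}.$$
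Bessel's inequality for the system $(s/n)^{1/2}L_n'$ gives $\sum_n n|\phi_n-\phi_{n-1}|^2\le\|s^{1/2}\phi\|^2$. As $\chi_n^2\le n/N$, we obtain
$$\|V\psi\|\le N^{-1/2}\|s^{1/2}\phi\|+N^{-1}\|\phi\|.$$
Insert these bounds in (6) and use $\|(1+s)\phi\|\le C_\gamma\|\phi\|_\gamma$. ∎

**Lemma 8.** *A kernel is regular in each of the following cases.*

*(i) $\kappa(\phi)=\int d\mu\,V\phi$ for a matrix measure $\mu$ on $(0,\infty)$ with $\int e^{s/2}d|\mu|<\infty$. Equivalently, $k(s)=\mu((s,\infty))$. In this case $c_n\to k(0+)$.*

*(ii) $\int_0^\infty|k|^2e^ss^{-1}ds<\infty$.*

*(iii) $k$ is Hölder continuous or of bounded variation on some interval $(0,\epsilon)$.*

*Proof.* In case (i), $c_n=\int(1-L_n)\,d\mu\to\mu((0,\infty))$ by dominated convergence.

In case (ii), Bessel's inequality for $(s/n)^{1/2}L_n'$ gives $\sum_{n\ge1}|c_n|^2/n<\infty$. Kronecker's lemma then gives regularity with $c_\infty=0$.

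In case (iii), subtract $k(0+)1_{(0,\epsilon)}$ or $k1_{(0,\epsilon)}$, respectively. This writes $k$ as a sum of kernels of types (i) and (ii), and regular kernels form a vector space. ∎

By the Riesz representation theorem, (i) describes exactly the maps $\kappa=\ell V$ with $\ell$ bounded on $E$. It therefore covers all linear DDEs.

**Proposition 9.**

**(a)** *For the zeros, and for the extrema if $k$ is regular, $\kappa Q_N\to\kappa$ in operator norm on $H_\gamma$.*

**(b)** *For both families, the maps $V_N:H_\gamma\to E$ are uniformly bounded and converge strongly to $V$.*

**(c)** *Put $F_\infty=F$ and $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. For the zeros, and for the extrema under (E), the map $(N,\xi)\mapsto(F_N(\xi),DF_N(\xi))$ is continuous on $\overline{\mathbb N}\times X_\gamma$, with the operator norm on derivatives.*

*Proof.* For the zeros, (a) and (b) follow from (3).

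For the extrema, write $r=\sum_{n\le N}r_nL_n$ as in Lemma 7. Since $\sum r_n=r(0)=0$,
$$\kappa Q_N\phi-\kappa\phi=-\sum_n\chi_nk_n\phi_n-\sum_{n\le N}(c_n-c_\infty)r_n .$$
By Cauchy–Schwarz and Lemma 7,
$$\|\kappa Q_N-\kappa\|\le\Big(\sum_n\chi_n^2|k_n|^2\Big)^{1/2}+C\Big(\frac1M\sum_{n\le N}|c_n-c_\infty|^2\Big)^{1/2}\to0 .$$
This is (a). Moreover $\|r\|_E\le\sum|r_n|\le\sqrt M\|r\|\le C\|\phi\|_\gamma$, which gives the uniform bound in (b). Strong convergence follows from Lemma 5 and the density of polynomials in $H_\gamma$.

For (c), only continuity at $N=\infty$ needs proof. Let $\xi_N\to\xi$. Under (E) we have $F_N=G\circ R_N$ and $F=G\circ R$, where $R(x,\phi)=(x,V\phi)$. By (b), $R_N\xi_N\to R\xi$, so $F_N(\xi_N)\to F(\xi)$. Also
$$DF_N(\xi_N)-DF(\xi)=[DG(R_N\xi_N)-DG(R\xi)]R_N+DG(R\xi)(R_N-R).$$
The first term tends to $0$ by (b). The second does so by (a) and Lemma 8(i). For the zeros, repeat the argument with $F,H,Q_N$ in place of $G,E,V_N$. ∎

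## 5. Proof of Theorem 1

For $\operatorname{Re}\lambda>-\gamma$ we have $V_Ne_\lambda=(\lambda-A_N)^{-1}b_N$. Hence $K_N(\lambda)=\kappa(Q_Ne_\lambda)$ extends to a rational function. Let $\Delta_N$ be $\Delta$ with $K_N$ in place of $K$. Take Schur complements with respect to the third and the second diagonal blocks of
$$\begin{pmatrix}\lambda I&0&-J\\0&\lambda-A_N&-b_N\\-B&-\kappa\circ\frac d{ds}&I\end{pmatrix}.$$
This gives
$$\det(\lambda-\mathcal M_N)=\det(\lambda-A_N)\det\Delta_N(\lambda).\tag{7}$$
So in $\operatorname{Re}\lambda>-1/2$ the eigenvalues of $\mathcal M_N$ are the zeros of $\det\Delta_N$, with multiplicity.

**(a)** Choose $\gamma>\eta$. The norms $\|e_\lambda\|_\gamma$ are bounded on $\operatorname{Re}\lambda\ge-\eta$. By Proposition 9(a), $K_N\to K$ uniformly on this whole half-plane.

By the Riemann–Lebesgue lemma, $K(\lambda)\to0$ as $|\lambda|\to\infty$ in the half-plane. Hence
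$$\det\Delta_N=\lambda^p\det(I-K_N-BJ/\lambda)$$
has no zeros there outside a fixed disc, for all large $N$. The same holds for $\det\Delta$. Hurwitz's theorem on the remaining compact set proves (a).

**(b)** Put $\mathcal E_N=K_N-K$. For the zeros, (3) gives
$$\mathcal E_N=-(1-z)\sum_{n\ge N}k_nz^n.\tag{8}$$
For the extrema, (4) shows that
$$V_Ne_\lambda=\frac{1-P}{\lambda},\qquad P=\frac{D_z}{D_z(0)}=\frac{1-z}{1-z^M}\sum_{n\le N}z^nL_n=(1-z)\sum_{n\ge0}z^nL_{n\bmod M}.\tag{9}$$
Thus $(1-z^M)K_N=\frac{1-z}\lambda\sum_{n\le N}c_nz^n$, whereas $K=\frac{1-z}\lambda\sum_{n\ge0}c_nz^n$. Consequently
$$\mathcal E_N=\frac{z^M}{1-z^M}\Big(K-\frac{1-z}\lambda\sum_{j\ge0}c_{M+j}z^j\Big).\tag{10}$$

We have $z/\lambda=1-z$ and $|c_{M+j}|\le|c_N|+C(j+1)$. So for both families
$$|\mathcal E_N(\lambda)|\le C\alpha_N|z|^N$$
locally uniformly in $\operatorname{Re}\lambda>-1/2$. Also $\alpha_N=O(\sqrt N)$. By Hurwitz's theorem, exactly $m$ eigenvalues tend to $\lambda_*$.

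If $\lambda^{(N)}\ne\lambda_*$ is one of them, then $\Delta_N(\lambda^{(N)})$ is singular, which forces $1\le|\Delta(\lambda^{(N)})^{-1}|\,|\mathcal E_N(\lambda^{(N)})|$. Hence
$$|\lambda^{(N)}-\lambda_*|^q\le C\alpha_N|z(\lambda^{(N)})|^N .$$
In particular, the error is exponentially small. If $z_*\ne0$, it follows that $|z(\lambda^{(N)})/z_*|^N\to1$, which proves (b). If $z_*=0$, the inequality is impossible for large $N$, so $\lambda^{(N)}=0$.

**(c)** Put $\epsilon=\alpha_N|z_*|^N$. On the disc $|\lambda-\lambda_*|\le1/N$ we have $\mathcal E_N=O(\epsilon)$. Cauchy's estimate gives $\mathcal E_N'=O(N\epsilon)$ on the disc of half that radius. Expanding $\det\Delta_N(\lambda^{(N)})=0$ and using (b), we get
$$0=(\det\Delta)'(\lambda_*)(\lambda^{(N)}-\lambda_*)-\operatorname{tr}\big[\operatorname{adj}\Delta(\lambda_*)\operatorname{diag}(0,\mathcal E_N(\lambda_*))\big]+O(N\epsilon^2).$$
Therefore $\lambda^{(N)}-\lambda_*=\operatorname{tr}(\Xi\,\mathcal E_N(\lambda_*))+O(N\epsilon^2)$. Now insert (8) or (10). ∎

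## 6. Proof of Theorem 2

For $\operatorname{Re}\lambda\ge-1$ we have $|K(\lambda)|\le2A/(4A)=1/2$, so there are no roots in that half-plane.

**Step 1: the numbers $c_n$.** The kernel $s^ie^{-s}$ has Laplace transform $\Gamma(1+i)(1-z)^{1+i}$. For this kernel,
$$\sum_nc_nz^n=\Gamma(1+i)\,z(1-z)^{-(1-i)},\qquad\text{so}\qquad c_n=\frac{\Gamma(1+i)}{\Gamma(1-i)}\,n^{-i}+o(1).$$
Write the ratio of gamma functions as $e^{i\varphi_0}$, with $\varphi_0$ real.

Our kernel differs from $A\operatorname{Re}(s^ie^{-s})$ by a function with limit $A$ at $0$ and derivative bounded by $Ce^{-s}$. Lemma 8(i) applies to this difference. For our kernel, therefore,
$$c_n=A+A\cos(\log n-\varphi_0)+o(1).\tag{11}$$

**Step 2: the eigenvalues near $\lambda_m$.** By (5),
$$K_N(\lambda)=\sum_{m=1}^N\frac{\beta_m}{\lambda-\lambda_m},\qquad \beta_m=-\frac1M\sum_{n\le N}c_n\omega_m^n .$$
The $c_n$ are bounded, so Parseval's identity gives $\sum|\beta_m|^2\le C^2$. Hence $\sum|\beta_m|\le C\sqrt M$.

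Fix $m$. The distance from $\lambda_m$ to every other $\lambda_j$ is at least $M/C_m$. On the disc $|\lambda-\lambda_m|\le C+1$ we thus have
$$(\lambda-\lambda_m)(1-K_N(\lambda))=\lambda-\lambda_m-\beta_m+O(M^{-1/2}).$$
By (7), the left side equals $\det(\lambda-\mathcal M_N)/\prod_{j\ne m}(\lambda-\lambda_j)$. Rouché's theorem gives an eigenvalue $\lambda_m+\beta_m+O(M^{-1/2})$. By (11) and convergence of Riemann sums, its real part is
$$-\tfrac12-A\,I_m(\log M-\varphi_0)+o(1),\qquad I_m(\varphi)=\int_0^1\cos(\log t+\varphi)\cos(2\pi mt)\,dt.\tag{12}$$

**Step 3: for each $\varphi$ there is $m\ge1$ with $I_m(\varphi)<0$.** Suppose not. Extend
$$f(t)=\cos(\log t+\varphi)+\cos(\log(1-t)+\varphi)\qquad(0<t<1)$$
periodically. This function is even and bounded. Its Fourier coefficients of index $\pm m$ are $2I_m(\varphi)\ge0$.

Its Fejér means at $0$ are bounded, so these coefficients are summable. Then $f$ agrees almost everywhere with a continuous periodic function. This is impossible, because $f$ is continuous on $(0,1)$ and has no limit at $0$.

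Each $I_m$ is continuous and $2\pi$-periodic. By compactness there are $m_0$ and $\delta>0$ such that $\min_{1\le m\le m_0}I_m(\varphi)\le-\delta$ for all $\varphi$. Apply (12) to $m=1,\dots,m_0$. ∎

These eigenvalues have imaginary part of order $N$, which is why a local convergence theorem cannot detect them.

## 7. Proof of Theorem 3

For $\xi=(x,\phi)$ and $g\in C[0,t_1]$, extend $g$ by $g(-s)=\phi(s)$ and put
$$\Lambda_t(\xi,g)=\Big(x+J\int_0^tg,\ g_t\Big).$$
This is bounded and linear in $(\xi,g)$, and continuous in $t$. Moreover $\|\Lambda_t(0,g)\|\le C(\int_0^t|g|^2)^{1/2}$.

Let $\ell(t):X_\gamma\to\mathbb R^d$ be a norm-continuous family of linear maps. In the norm $\sup e^{-\beta t}|g(t)|$, the operator $g\mapsto\ell(\cdot)\Lambda_\cdot(0,g)$ has norm $O(\beta^{-1/2})$. A Neumann series, with $\beta$ large, therefore gives the following fact.

**(L)** *The equation $g(t)=\ell(t)\Lambda_t(\xi,g)+f(t)$ is uniquely solvable for each $f\in C[0,t_1]$. For $f=0$, its evolution operators depend continuously in operator norm on $J$ and on $\ell$, where $\ell$ carries the uniform norm.*

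By Proposition 9(c) and compactness of $[0,t_1]$, the map
$$(N,\xi,g)\mapsto g-F_N(\Lambda_\cdot(\xi,g))\in C[0,t_1]$$
and its derivative in $(\xi,g)$ are jointly continuous, including at $N=\infty$. By (L), its derivative in $g$ is invertible.

Apply the implicit function theorem with $N\in\overline{\mathbb N}$ as a continuous parameter. It gives a solution of $(1_N)$ near the given solution of (1). This solution and its $\xi$-derivative depend continuously on $(N,\xi)$. Lemma 6 and Proposition 9(b) now give Theorem 3. ∎

For the variational equation along a periodic orbit, the map $\xi\mapsto g|_{[0,T_*]}$ is compact. Indeed, continuity of $\ell(t)$ and of translations in $L^2$ makes the functions $\ell(t)\Lambda_t(\xi,g)$ equicontinuous for bounded $\xi$. Hence $U-S^{T_*}$ is compact. This justifies the description of the multipliers in §2.

## 8. Proof of Theorem 4

Let $\mathbb T=\mathbb R/\mathbb Z$ and
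$$Y=C^1(\mathbb T,\mathbb R^p)\times C(\mathbb T,\mathbb R^d),\qquad Z=C(\mathbb T,\mathbb R^{p+d}).$$
For $u=(x,g)\in Y$ and $T>0$, put
$$P_{T,\tau}u=(x(\tau),\,g(\tau-\cdot/T))\in X_\gamma,$$
$$\Psi_N(u,T)(\tau)=\big(x'(\tau)/T-Jg(\tau),\ g(\tau)-F_N(P_{T,\tau}u)\big).$$
By Lemma 6, the zeros of $\Psi_N$ are the profiles and periods of the periodic solutions of (2).

The operators $P_{T,\tau}$ are uniformly bounded and strongly continuous. For a fixed bounded linear $\ell:X_\gamma\to\mathbb R^d$, the map $(T,\tau)\mapsto\ell P_{T,\tau}$ is norm continuous. This is because $x$ is measured in $C^1$, and the kernel of $\ell$ lies in $L^1$, where translations and dilations act continuously. By Proposition 9(c), $\Psi_N$ and $D_u\Psi_N$ are therefore jointly continuous in $(N,u,T)$.

Differentiation in $T$ requires smoothness of $g$, a difficulty familiar from finite delay [5]. We deal with it first. Call $\ell$ *smooth* if its kernel lies in $C_c^\infty(0,\infty)$. Such maps are dense in operator norm.

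**Step 1: near $(\infty,u_*,T_*)$, every zero of $\Psi_N$ has $g\in C^1$ and $\|g'\|_\infty\le C$.** Put
$$\Omega(h)=\|g(\cdot+h)-g\|_\infty,\qquad d_h=P_{T,\tau+h}u-P_{T,\tau}u .$$
Then $\|d_h\|\le C_0(|h|+\Omega(h))$. Also $g(\tau+h)-g(\tau)=\ell d_h$, where $\ell$ is the mean of $DF_N$ along the corresponding segment.

The set $\{DF(P_{T_*,\tau}u_*):\tau\in\mathbb T\}$ is compact. So, in a small enough neighbourhood and for small $h$, the map $\ell$ is within $1/(2C_0)$ of one of finitely many fixed smooth maps $\ell_i$. Moving the translation onto the kernel shows that $|\ell_id_h|\le C|h|$. Hence
$$\Omega(h)\le C|h|+\tfrac12(|h|+\Omega(h)).$$
So $g$ is Lipschitz, with a uniform constant. Then $\tau\mapsto P_{T,\tau}u$ is $C^1$ into $X_\gamma$, and $g=F_N(P_{T,\cdot}u)$ is $C^1$. In particular this applies to $u_*$.

**Step 2: an expansion.** If $g\in C^1$, then
$$\partial_T\Psi_N(u,T)(\tau)=-T^{-2}\Big(x'(\tau),\ DF_N(P_{T,\tau}u)\big(0,\ s\,g'(\tau-s/T)\big)\Big).$$
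Put $w=\partial_T\Psi_\infty(u_*,T_*)$ and $\mathcal A=D_u\Psi_\infty(u_*,T_*)$.

Let $(N,u,T)\to(\infty,u_*,T_*)$ with $\|g'\|_\infty$ bounded. The functions $s\,g'(\tau-s/T)$ are bounded in $H_\gamma$. Their pairings with a smooth kernel converge uniformly in $\tau$, by integration by parts. By density and Proposition 9(c), $\partial_T\Psi_N(u,T)\to w$ in $Z$.

Changing first $T$ and then $u$, we obtain
$$\Psi_N(\tilde u,\tilde T)-\Psi_N(u,T)=\mathcal A(\tilde u-u)+(\tilde T-T)w+o\big(\|\tilde u-u\|+|\tilde T-T|\big).\tag{13}$$
This holds as $N\to\infty$ and both pairs tend to $(u_*,T_*)$, provided $\|g'\|_\infty$ stays bounded. No extra smoothness of $\tilde u$ is needed.

**Step 3: nondegeneracy.** By the Arzelà–Ascoli theorem, $\mathcal A$ is a compact perturbation of the isomorphism $(x,g)\mapsto(x'/T_*+x-Jg,\ g)$. So $\mathcal A$ is Fredholm of index $0$. Its kernel consists of the periodic solutions of the variational equation, and is therefore spanned by $u_*'$.

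Suppose $\mathcal A\hat u+w=0$ for some $\hat u\in Y$. Substitution shows that
$$\zeta(t)=\hat u(t/T_*)-t\,T_*^{-2}u_*'(t/T_*)$$
solves the variational equation. It satisfies $\zeta(t+T_*)-\zeta(t)=-T_*^{-1}u_*'(t/T_*)$. This gives a Jordan chain of $U$ at $1$, contrary to the hypothesis. Hence $w\notin\operatorname{ran}\mathcal A$.

Let $Y_0=\{u\in Y:\int_{\mathbb T}u\cdot u_*'=0\}$, which contains $u_*$. We have shown that $(\hat u,\hat T)\mapsto\mathcal A\hat u+\hat Tw$ is an isomorphism from $Y_0\times\mathbb R$ onto $Z$.

**Step 4: existence and uniqueness.** Treat $(N,T)$ as a continuous parameter. By the implicit function theorem, the equation
$$\Psi_N(u,T)=\beta w$$
has a solution $(u,\beta)\in Y_0\times\mathbb R$ near $(u_*,0)$ that depends continuously on $(N,T)$.

Put $\epsilon_N=\|\Psi_N(u_*,T_*)\|$, which tends to $0$. Apply (13) with base point $(u_*,T_*)$ and use Step 3. For $(N,T)$ near $(\infty,T_*)$ this gives
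$$\|u-u_*\|+|T-T_*-\beta|\le C_1\epsilon_N+\tfrac12|T-T_*| .$$
Thus $\beta\ge0$ at $T=T_*+2C_1\epsilon_N$, and $\beta\le0$ at $T=T_*-2C_1\epsilon_N$. So $\beta$ vanishes at some $T_N$ in between. We obtain a zero $(u_N,T_N)$ of $\Psi_N$ within $O(\epsilon_N)$ of $(u_*,T_*)$.

A profile near $u_*$ can be moved into $Y_0$ by a small time shift, because $h\mapsto\int u(\cdot+h)\cdot u_*'$ changes sign near $0$. For large $N$, two zeros near $(u_*,T_*)$ with profiles in $Y_0$ coincide, by Step 1, (13) and Step 3. This proves (b).

**Step 5: the rate.** Since $g_*\in C^1$, we have $\sum|\hat g_j|<\infty$. The histories of $g_*$ are $\sum_j\hat g_je^{i\nu_jt}e_{i\nu_j}$, where $\nu_j=2\pi j/T_*$. By Lemma 5, the term $j=0$ is reproduced exactly.

For $\lambda=i\nu\ne0$ we have $|1-z|^2=1-|z|^2$ and $|z|^2=(1+\nu^{-2})^{-1}$. For the zeros, (3) gives $\|Q_Ne_\lambda-e_\lambda\|=|z|^N$. For the extrema, (9) gives
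$$\|V_Ne_\lambda-Ve_\lambda\|_E\le\frac{|1-z|}{|\lambda|}\cdot\frac{2|z|^M}{1-|z|}\le4|z|^N .$$
The map $F$, respectively $G$, is Lipschitz near the compact orbit. Hence
$$\epsilon_N\le C\sum_{j\ne0}|\hat g_j|(1+\nu_j^{-2})^{-N/2}.$$
Each term is at most $|\hat g_j|e^{-cN/j^2}$. Splitting the sum at $|j|=N^{1/3}$ gives the stated rates for smooth and analytic $g_*$. This proves (a).

**Step 6: multipliers.** Put $\theta_N=T_N/T_*$. The map $W_N(x,\phi)=(x,\phi(\cdot/\theta_N))$ is an isomorphism from $X_\gamma$ onto $X_{\gamma/\theta_N}$.

Rescale time so that the $N$th orbit has period $T_*$. The variational equation of $(1_N)$ becomes an equation of type (L) on $X_\gamma$, with data
$$\theta_NJ,\qquad \ell_N(t)=DF_N(P_{T_N,t/T_*}u_N)\,W_N .$$
Let $U_N$ be its monodromy operator.

Fix $\gamma'\in(\gamma,1/2)$. For large $N$, the maps $W_N:X_\gamma\to X_{\gamma'}$ are uniformly bounded. For each $\ell$ bounded on $X_{\gamma'}$, we have $\ell W_N\to\ell$ in operator norm on $X_\gamma$. This is clear for smooth $\ell$ and follows in general by density. The convergence is uniform on compact sets of $\ell$.

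Proposition 9(c), applied with $\gamma'$, now gives $\ell_N(t)\to DF(P_{T_*,t/T_*}u_*)$ uniformly in $t$. By (L), $\|U_N-U\|\to0$.

Under norm convergence the spectrum is upper semicontinuous, and isolated eigenvalues of finite multiplicity are approximated with their multiplicities [12, Ch. IV, §3]. Finally, apply Lemma 6 on $X_{\gamma/\theta_N}$. It identifies the spectrum of $U_N$ in $|\mu|>e^{-\gamma T_*}$ with the multipliers of the ODE there. This proves (c). ∎

## 9. Quadrature and scope

The absence of spurious eigenvalues survives the quadrature used in [1] in the following cases.

**Proposition 10.** *Let $a$ be continuous on $[0,\infty)$, with $|a(s)|\le Ce^{-\rho s}$ for some $\rho>1/2$. Consider either the DDE $\dot y=B_0y(t)+\int_0^\infty a(s)y(t-s)\,ds$ with either family of nodes, or the RE $y(t)=\int_0^\infty a(s)y(t-s)\,ds$ with the zeros. Theorem 1(a) remains true if the integral is replaced by the associated Gauss or Gauss–Radau rule.*

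*Proof.* Let $f=ae^s$, let $w_j$ be the quadrature weights, and let $f_N$ interpolate $f$ at the quadrature nodes. The rules are exact to degrees $2N-1$ and $2N$, respectively. Using the Frobenius norm on matrices, we have
$$\sum_j w_jf(s_j)P(s_j)=\int_0^\infty f_NPe^{-s}ds\quad(P\in\Pi_N),\qquad \|f_N\|^2=\sum_j w_j|f(s_j)|^2 .$$

Choose $\theta\in(0,1)$ with $\theta/2>1-\rho$. All derivatives of $e^{\theta s}$ are positive, so the remainder formulas of both rules give $\sum w_je^{\theta s_j}\le(1-\theta)^{-1}$. Thus $\|f_N\|\le C\sup e^{-\theta s/2}|f|$, uniformly in $N$. Polynomials are dense, in this weighted sup norm, among continuous $f$ with $e^{-\theta s/2}f\to0$. Hence $f_N\to f$ in $H$.

The rule is applied to $P=x-V_N\phi$ or to $P=Q_N\phi$. In the stated cases $\|P\|\le C(|x|+\|\phi\|_\gamma)$, by (3) and Lemma 7. Quadrature therefore changes $B$ and $\kappa Q_N$ by $o(1)$ in operator norm, and the proof of Theorem 1(a) applies. ∎

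Three limitations remain. Regularity of the kernel is sufficient in Theorem 1(a) and cannot simply be dropped, but I do not claim that it is necessary. Theorems 3 and 4 assume exact evaluation of $F$. Theorem 3 starts the ODE from $R_N\xi_N$, which in general differs from sampling the initial history at the nodes.
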